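\documentclass[a4paper, 10pt]{article}
\title{A Riemann--Roch theorem and Wei duality for convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ch}{\widehat{\mathcal C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rev}{rev}

\begin{document}

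\maketitle

\begin{abstract}
A convolutional code has infinitely many generalized Hamming weights, in the sense of Rosenthal and York. We give an exact formula for all but the first $O_n(\delta^2)$ of them, for every noncatastrophic $(n,k,\delta)$ code that satisfies a stability condition. The condition holds, for instance, when no maximal minor of a generator matrix vanishes. The formula is valid over every finite field, and the order $\delta^2$ is optimal. It follows from a Riemann--Roch theorem for all noncatastrophic codes. We deduce that Wei duality holds for stable convolutional codes in this range, and we compute all but boundedly many generalized Hamming weights of their tail-biting codes. We also show that, for all parameters, there are codes which meet the Singleton bound for every generalized Hamming weight at once. Finally, we determine which sequences occur as the generalized weights of MDS convolutional codes over large fields, and we answer a question of Gorla and Salizzoni.
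\end{abstract}

\section{Introduction}

The generalized Hamming weights of a linear block code $C$ of length $n$ obey two basic laws, both proved by Wei in~\cite{Wei}. They satisfy a Singleton bound, which MDS codes meet. They also determine the weights of the dual code, since the numbers $d_r^H(C)$ and $n+1-d_r^H(C^\perp)$ partition $\{1,\dots,n\}$. Forney in~\cite{For} relates these weights to trellis complexity and proposes carrying the theory over to convolutional codes.

Rosenthal and York take up this proposal in~\cite{RY}. They define $d'_r(\Cc)$ as the least support size of an $r$-dimensional subspace of a convolutional code $\Cc$, and they give upper and lower bounds for this infinite sequence. Variants based on column distances are studied by Cardell, Firer, and Napp in~\cite{CFN} and by Gorla and Salizzoni in~\cite{GS2}. In~\cite{GS}, Gorla and Salizzoni replace dimension by rank and obtain finitely many generalized weights $d_r(\Cc)$. They show that these satisfy Wei duality in degree zero but not in general. They also show that, as the degree grows, arbitrarily many of the $d'_r$ may be needed to tell two codes apart. For MDS codes they compute some of the $d_r$ and ask about the others. To our knowledge, there has been neither a general formula for $d'_r$ nor a Wei duality theorem in positive degree. The situation recalls that of the MacWilliams identity. It fails for the free distance spectrum~\cite{SM}, but holds for weight adjacency matrices~\cite{GLS} and for weight distributions per unit time~\cite{For2}.

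We show that the irregular behaviour of $d'_r$ is confined to an initial segment. Let $\Cc$ be a noncatastrophic $(n,k,\delta)$ code, and let $p_B$ be the minor of a generator matrix on a set $B$ of $k$ columns. Let $\delta_B$ be the difference between the highest and the lowest exponent in $p_B$. If $\Cc$ is an interleaving of $g$ copies of another code, this number has to be divided by $g$, see Definition~\ref{def:index}. We prove that, if $\Cc$ is stable and $r\geq 9n^6(\delta+n)^2$, then
\begin{equation}\label{eq:main}
d'_r(\Cc)=\min\Big\{v_1+\dots+v_n : v\in\Z^n,\ \sum_{j\in B}v_j\geq r+\delta_B\text{ whenever }p_B\neq0\Big\}.
\end{equation}
The right hand side defines a number $D_r(\Cc)$ for every $r\in\Z$. The numbers $D_r(\Cc)$ and $n+1-D_r(\Cc^\perp)$ partition $\Z$, which is Wei's theorem with $\Z$ in place of $\{1,\dots,n\}$. Stability is a condition on the set of nonzero minors, and it holds when all of them are nonzero. It cannot be dropped from the duality theorem. However, once the support is measured separately in each of the $n$ entries, we obtain a formula and a duality for all noncatastrophic codes.

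The main step is to show that a large subspace with nearly minimal support must contain a long run of consecutive positions in each entry of its support. One part of this argument is in the spirit of the periodicity theorem of Fine and Wilf~\cite{FW}. The subspaces that attain~\eqref{eq:main} come from Murota's valuated matroid intersection theorem~\cite{Mur}. Stability and a Riemann--Roch formalism for block codes are developed by Randriambololona in~\cite{Ran}.

Section 2 sets up the notation and states Murota's theorem in the form that we need. Section 3 contains the Riemann--Roch theorem. In Section 4 we derive~\eqref{eq:main} and Wei duality, show that the range of $r$ has the right order in $\delta$, and treat tail-biting codes. In Section 5 we prove that the Singleton bounds for all $d'_r$ can be met simultaneously. For $r=1$ this is the existence theorem for MDS codes of Rosenthal and Smarandache~\cite{RS}. We also classify the generalized weights of MDS codes and answer~\cite[Question 5.7]{GS}.

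\section{Preliminaries}

Write $R=\F_q[x,x^{-1}]$, $K=\F_q(x)$, and $[n]=\{1,\dots,n\}$. For $v\in\Z^n$ and $J\subseteq[n]$ put $v(J)=\sum_{j\in J}v_j$ and $|v|=v([n])$. The latter may be negative. The \textbf{spread} of $v$ is $\max_jv_j-\min_jv_j$.

For a nonzero $f\in K$, let $\val f$ be its order at $0$, and let $\deg f$ be the degree of its numerator minus that of its denominator. The Laurent expansion of $f$ at $0$ has lowest exponent $\val f$, and its expansion at $\infty$ has highest exponent $\deg f$. The \textbf{width} of a nonzero $p\in R$ is
$$\wid(p)=\deg p-\val p=\dim_{\F_q}R/(p).$$

We use the conventions of~\cite{GS} and refer to~\cite{LPR} for background. An $(n,k,\delta)$ \textbf{convolutional code} $\Cc$ is a rank $k$ submodule of $\F_q[x]^n$ such that the $k\times k$ minors $p_B$ of a generator matrix have maximum degree $\delta$. We assume throughout that $0<k<n$. A set $B$ with $p_B\neq0$ is an \textbf{information set}. The code is \textbf{noncatastrophic} if the $p_B$ have no common factor. In that case its dual $\Cc^\perp$ is a noncatastrophic $(n,n-k,\delta)$ code, whose minor on $[n]\setminus B$ is a nonzero constant multiple of $p_B$.

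A subspace always means a finite dimensional $\F_q$-linear subspace. For a subspace $U\subseteq R^n$, let $\supp_j(U)\subseteq\Z$ be the set of exponents that occur in the $j$-th entries of its elements. The \textbf{support} of $U$ is $\supp(U)=\{(j,t):t\in\supp_j(U)\}$, and we refer to $t$ as time. The \textbf{generalized Hamming weights} of~\cite{RY} and the \textbf{generalized weights} of~\cite{GS} are
\begin{align*}
d'_r(\Cc)&=\min\{|\supp(U)|:U\subseteq\Cc,\ \dim U\geq r\},&&r\geq1,\\
d_r(\Cc)&=\min\{|\supp(U)|:U\subseteq\Cc,\ \rk\langle U\rangle_{\F_q[x]}\geq r\},&&1\leq r\leq k,
\end{align*}
see~\cite[Lemma 3.6]{GS}. Both sequences are strictly increasing and start with the free distance.

It is convenient to work with the $R$-module $\Ch=R\,\Cc$. A power of $x$ moves any subspace of $\Ch$ into $\Cc$, so both kinds of weights can be computed in $\Ch$. A submodule $M\subseteq R^n$ is \textbf{saturated} if $M=KM\cap R^n$. If $\Cc$ is noncatastrophic, then $\Ch$ is saturated. The minors of a basis of $M$ are defined up to a common unit, so information sets and the widths $\wid(p_B)$ make sense for $M$. A \textbf{column shift} multiplies each entry by a fixed power of $x$, which may depend on the entry. It changes neither these data nor the numbers $|\supp_j(U)|$.

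Let $B$ be an information set of $M$. By Cramer's rule, $c\in K^n$ belongs to $KM$ if and only if
\begin{equation}\label{eq:sys}
c_j=\sum_{i\in B}f_{ij}c_i\quad\text{for all }j\notin B,\qquad\text{where }f_{ij}=\pm\frac{p_{(B\setminus\{i\})\cup\{j\}}}{p_B}.
\end{equation}
The projection $\pi_B:M\to R^B$ is injective, and its cokernel has dimension $\wid(p_B)$ over $\F_q$.

For $v\in\Z^n$, the functions $B\mapsto-\val p_B$ and $B\mapsto\deg p_B-v(B)$ are integer valued valuated matroids~\cite{DW}. Murota's theorem states that a set which maximizes the sum of two such functions $\omega_1,\omega_2$ maximizes both $\omega_1(B)+a(B)$ and $\omega_2(B)-a(B)$, for some $a\in\Z^n$. In our setting it reads as follows.

\begin{theorem}[{\cite{Mur}, \cite[Theorem 8.17]{Mur2}}]\label{thm:murota}
Let $v\in\Z^n$ and let $B$ be an information set that minimizes $v(B)-\wid(p_B)$. There is $a\in\Z^n$ such that, among all information sets $B'$, the set $B$ minimizes $\val p_{B'}-a(B')$ and maximizes $\deg p_{B'}-a(B')-v(B')$.
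\end{theorem}

\section{A Riemann--Roch theorem}

This section determines how large a subspace of a code can be, if the size of its support is bounded in each entry. We first prove a lower bound that always holds. We then show that it is exact when the bounds are large and close to each other.

\begin{definition}
Let $M\subseteq R^n$ be a submodule and let $v\in\Z_{\geq0}^n$. The \textbf{profile} of $M$ at $v$ is
$$\kappa_M(v)=\max\{\dim U:U\subseteq M,\ |\supp_j(U)|\leq v_j\text{ for all }j\}.$$
For a code $\Cc$ we write $\kappa_\Cc=\kappa_{\Ch}$.
\end{definition}

\begin{lemma}\label{lem:lower}
Let $M\subseteq R^n$ be a submodule and let $v\in\Z_{\geq0}^n$. There is a subspace $U\subseteq M$ such that each $\supp_j(U)$ lies in an interval of $v_j$ integers and
$$\dim U\geq\min_B\big(v(B)-\wid(p_B)\big).$$
\end{lemma}

\begin{proof}
Take $B$ and $a$ as in Theorem~\ref{thm:murota} and put $b=a+v$. Comparing $B$ with $(B\setminus\{i\})\cup\{j\}$ gives
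$$\val f_{ij}\geq a_j-a_i\quad\text{and}\quad\deg f_{ij}\leq b_j-b_i$$
whenever $f_{ij}\neq0$. Let $U$ consist of those $c\in M$ for which the exponents of $c_i$ lie in $[a_i,b_i)$ for all $i\in B$. Since $\pi_B(M)$ has codimension $\wid(p_B)$, we have $\dim U\geq v(B)-\wid(p_B)$. By~\eqref{eq:sys} and the two inequalities, the exponents of $c_j$ lie in $[a_j,b_j)$ also for $j\notin B$.
\end{proof}

The opposite inequality holds for supports that contain long runs.

\begin{lemma}\label{lem:upper}
Let $U\subseteq M$ be a subspace and let $B$ be an information set. If $\supp_i(U)$ contains $\wid(p_B)$ consecutive integers for each $i\in B$, then
$$\dim U\leq\sum_{i\in B}|\supp_i(U)|-\wid(p_B).$$
\end{lemma}

\begin{proof}
Let $Q=R^B/\pi_B(M)$. The class of the $i$-th unit vector is annihilated by $p_B$. Hence any $\wid(p_B)$ consecutive shifts of it span the submodule of $Q$ that it generates. So the space of all vectors of $R^B$ whose $i$-th entry has exponents in $\supp_i(U)$ maps onto $Q$. The kernel contains $\pi_B(U)$.
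\end{proof}

Long runs cannot be expected for direct sums or interleavings. For instance, $\langle(1,1+x^2)\rangle$ has the same profile as $\langle(1,1+x)\rangle$, although the widths differ. We now account for these two constructions.

Let $M$ be saturated and fix an information set $B$. Let $\Gamma$ be the graph on $[n]$ in which $i\in B$ and $j\notin B$ are adjacent if $f_{ij}\neq0$. By~\eqref{eq:sys}, the connected components of $\Gamma$ give the finest decomposition of $M$ as a direct sum of modules on disjoint sets of entries. We call the summands the \textbf{components} of $M$, and we call $M$ \textbf{connected} if there is only one. The information sets of $M$ are the unions of information sets of its components, and widths add.

\begin{definition}\label{def:index}
The \textbf{index} $g$ of a connected saturated module $M$ is the supremum of the positive integers $h$ such that, after a column shift, $KM$ has a basis with entries in $\F_q(x^h)$. The \textbf{reduced width} of an information set $B$ is $\delta_B=\wid(p_B)/g$, and $\delta_B=0$ if $g=\infty$. For an arbitrary saturated module, $\delta_B$ is the sum of the reduced widths in the components. For a noncatastrophic code $\Cc$ and $v\in\Z^n$, we put
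$$\chi_\Cc(v)=\min_B\big(v(B)-\delta_B\big),$$
where $B$ runs over the information sets.
\end{definition}

A connected saturated module of length $n$ is in \textbf{normal form} with respect to $\delta$ if, for some information set, the following hold.
\begin{enumerate}
\item[(a)] $\val f_{ij}=0$ for all edges of a spanning tree of $\Gamma$.
\item[(b)] Each nonzero $f_{ij}$ equals $x^\nu P/Q$, with coprime polynomials $P,Q$ of degree at most $\delta$ and $P(0)Q(0)\neq0$.
\item[(c)] $|\val f_{ij}|\leq n\delta$ and $|\deg f_{ij}|\leq n\delta$ for each nonzero $f_{ij}$.
\end{enumerate}

\begin{lemma}\label{lem:normal}
Let $\Cc$ be a noncatastrophic code of degree $\delta$.
\begin{enumerate}
\item A column shift brings each component of $\Ch$ into normal form with respect to $\delta$.
\item Let $M$ be in normal form and of index $g$. If $g=\infty$, then $M$ has a constant basis. If $g<\infty$, then there is a module $M'$ of index $1$, in normal form with respect to the same $\delta$, with the same profile, information sets, and reduced widths as $M$.
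\end{enumerate}
\end{lemma}

\begin{proof}
1. Before shifting, $f_{ij}$ is a quotient of polynomials of degree at most $\delta$. This gives (b), and shows that $\val f_{ij}$ and $\deg f_{ij}$ lie in $[-\delta,\delta]$. A column shift by $a\in\Z^n$ multiplies $f_{ij}$ by $x^{a_j-a_i}$. Choose it so that (a) holds. In a component of length $n'$ we then have $|a_j-a_i|\leq(n'-1)\delta$, which gives (c).

2. Suppose that a column shift by $a$ puts all the $f_{ij}$ in $\F_q(x^h)$. By (a), the $a_j$ are congruent modulo $h$, so the $f_{ij}$ already lie in $\F_q(x^h)$. If $g=\infty$, they are therefore constant. Otherwise $f_{ij}(x)=f'_{ij}(x^g)$, and we let $M'$ be the saturated module defined by the $f'_{ij}$. It is in normal form and has index $1$. The equations~\eqref{eq:sys} respect residues of exponents modulo $g$, so
$$M=\bigoplus_{e=0}^{g-1}x^e\{c(x^g):c\in M'\}.$$
Substituting $x^g$ for $x$ turns a basis of $M'$ into a basis of $M$. This proves the claims on information sets and reduced widths, and shows that $\kappa_{M'}\leq\kappa_M$. Conversely, a subspace of $M$ lies in the direct sum of its $g$ projections, and this sum has the same support. View the projections as subspaces of $M'$ and translate them far apart. Their sum has the same dimension and the same support sizes, so $\kappa_M\leq\kappa_{M'}$.
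\end{proof}

The next proposition is the heart of the paper. It says that a subspace of nearly maximal dimension has a support with few boundary points.

\begin{proposition}\label{prop:runs}
Let $M\subseteq R^n$ have rank $k$ and index $1$, and be in normal form with respect to $\delta$. Partition $\Z$ into consecutive intervals of $\ell=2(n+2)\delta$ integers. Let $U\subseteq M$ be a subspace and put $S_j=\supp_j(U)$. Assume that
$$|S_j|\leq t\ \text{ for all }j\qquad\text{and}\qquad\dim U\geq kt-\Delta.$$
Then $|S_j|\geq t-\Delta$ for all $j$. Moreover, with at most $2n^2\Delta$ exceptions, each interval of the partition is contained in every $S_j$ or is disjoint from every $S_j$.
\end{proposition}

\begin{proof}
Since the index is finite, some $f_{ij}$ is not constant. In particular $n\geq2$ and $\delta\geq1$. For $i\in B$, consider the words of $U$ whose entries in $B\setminus\{i\}$ vanish. They form a space of dimension at least $t-\Delta$, on which $c_j=f_{ij}c_i$. Give each edge of $\Gamma$ both orientations, and put $f_{ji}=1/f_{ij}$. Projecting to one end of the edge, we obtain for every oriented edge $(i,j)$ a subspace $W_{ij}\subseteq R$ such that
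$$\dim W_{ij}\geq t-\Delta,\qquad W_{ij}\text{ has exponents in }S_i,\qquad f_{ij}W_{ij}\text{ has exponents in }S_j.$$
This proves the first claim.

The nonzero elements of $W_{ij}$ have exactly $\dim W_{ij}$ distinct valuations, and as many distinct degrees. Call an integer $s$ \emph{bad} if, for some oriented edge $(i,j)$, it belongs to $S_i$ but is missing from the valuations or from the degrees of $W_{ij}$. Each oriented edge accounts for at most $2\Delta$ bad integers, and there are at most $2k(n-k)\leq n^2/2$ oriented edges. So there are at most $n^2\Delta$ bad integers. Each of them is within distance $2\delta$ of at most two intervals of the partition. We fix an interval $I$ with no bad integer within distance $2\delta$, and show that it is not an exception.

For an oriented edge, let $E_{ij}$ consist of the exponents $e\leq\val f_{ij}+2\delta$ in the expansion of $f_{ij}$ at $0$, together with the exponents $e\geq\deg f_{ij}-2\delta$ in its expansion at $\infty$. We claim that
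\begin{equation}\label{eq:step}
s\in S_i\cap I\ \text{ and }\ e\in E_{ij}\quad\Longrightarrow\quad s+e\in S_j.
\end{equation}
Every element of $S_i\cap[s,s+2\delta]$ is a valuation in $W_{ij}$. By elimination, $W_{ij}$ contains an element $u=x^s+(\text{terms of exponent}>s+2\delta)$. Then $f_{ij}u$ agrees with the expansion of $x^sf_{ij}$ at $0$ up to exponent $s+\val f_{ij}+2\delta$. Since $f_{ij}u$ has exponents in $S_j$, this proves~\eqref{eq:step} for the expansion at $0$. The same argument with degrees proves it for the expansion at $\infty$.

By (a), we have $0\in E_{ij}$ for both orientations of each tree edge. Hence $T=S_j\cap I$ does not depend on $j$. Let $E$ be the union of the $E_{ij}$. Then $s\in T$, $e\in E$, and $s+e\in I$ imply $s+e\in T$. By (c), all $e\in E$ satisfy $|e|\leq\ell/2$. We need two more facts about $E$.

First, $E$ contains a positive and a negative integer. Take a nonconstant $f=f_{ij}$. If $\val f\neq0$, then $\pm\val f\in E$. If $\val f=0$, then $f-f(0)$ has valuation between $1$ and $\delta$ by (b). In both cases $E$ contains a positive integer. The expansion at $\infty$ gives a negative one in the same way.

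Second, $\gcd(E)=1$. Suppose that $h\geq2$ divides all elements of $E$, and write a nonzero $f_{ij}$ as $x^\nu P/Q$ according to (b). Then $h\mid\nu$, and $P\equiv Q\,\varphi(x^h)\pmod{x^{2\delta+1}}$ for some polynomial $\varphi$. Let $P_0$ and $Q_0$ consist of the terms of $P$ and $Q$ whose exponents are divisible by $h$. Then $Q_0\neq0$ and $P_0\equiv Q_0\,\varphi(x^h)\pmod{x^{2\delta+1}}$. So $PQ_0-P_0Q$ is divisible by $x^{2\delta+1}$. It has degree at most $2\delta$, hence it is zero and $f_{ij}=x^\nu P_0/Q_0\in\F_q(x^h)$. This holds for all edges, contradicting that the index is $1$.

Choose $\alpha,\beta>0$ with $\alpha,-\beta\in E$ and put $\gamma=\gcd(\alpha,\beta)$. Let $J\subseteq I$ be an interval of $\alpha+\beta$ integers. For $s\in J$, exactly one of $s+\alpha$ and $s-\beta$ lies in $J$, and the resulting map $J\to J$ is the rotation by $\alpha$ modulo $\alpha+\beta$. It preserves $T\cap J$, and its orbits are the residue classes modulo $\gamma$ in $J$. Any two elements of $I$ at distance $\gamma$ lie in such an interval $J$. Hence $T$ is the intersection of $I$ with a union of residue classes modulo $\gamma$. For $e\in E$ we have $\ell-|e|\geq\gamma$, so each class contains an $s$ with $s,s+e\in I$. Therefore the set of classes that make up $T$ is closed under adding elements of $E$. Since $\gcd(E)=1$, we conclude that $T=\emptyset$ or $T=I$.
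\end{proof}

\begin{theorem}[Riemann--Roch]\label{thm:RR}
Let $\Cc$ be a noncatastrophic $(n,k,\delta)$ code.
\begin{enumerate}
\item $\kappa_\Cc(v)\geq\chi_\Cc(v)$ for all $v\in\Z^n_{\geq0}$.
\item If $v$ has spread $\sigma$ and $\min_jv_j>9n^3\delta(k\sigma+\delta)$, then $\kappa_\Cc(v)=\chi_\Cc(v)$.
\item $\chi_\Cc(v)-\chi_{\Cc^\perp}(-v)=|v|$ for all $v\in\Z^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $\kappa$ and $\chi$ are additive over components. The hypothesis of 2. passes to each component, with the same $\delta$. By Lemma~\ref{lem:normal}, it suffices to prove 1. and 2. for a module $M$ that either has a constant basis, or has index $1$ and is in normal form. In both cases $\delta_B=\wid(p_B)\leq\delta$, so 1. follows from Lemma~\ref{lem:lower}. If $M$ has a constant basis, then 2. follows from the injectivity of the maps $\pi_B$.

Suppose that $M$ has index $1$, and let $U$ attain $\kappa_M(v)$. Put $t=\max_jv_j$ and $\Delta=k\sigma+\delta$. By 1. we have $\dim U\geq k(t-\sigma)-\delta=kt-\Delta$. Proposition~\ref{prop:runs} gives
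$$|\supp_1(U)|\geq t-\Delta>8n^3\delta\Delta\geq2n^2\Delta\,\ell.$$
So $\supp_1(U)$ meets an interval that is not an exception, and this interval is contained in every $\supp_j(U)$. Since $\ell\geq\delta$, Lemma~\ref{lem:upper} yields $\dim U\leq v(B)-\delta_B$ for all $B$. This proves 2.

The dual of the system~\eqref{eq:sys} is $c_i=-\sum_{j\notin B}f_{ij}c_j$ for $i\in B$. Hence the components of $\Ch$ and of $\widehat{\Cc^\perp}$ are dual to each other and have the same indices. In dual saturated modules, minors on complementary sets agree up to a unit. So $\delta_{[n]\setminus B}(\Cc^\perp)=\delta_B(\Cc)$, and
\begin{equation*}
\chi_{\Cc^\perp}(-v)=\min_B\big(v(B)-|v|-\delta_B\big)=\chi_\Cc(v)-|v|.\qedhere
\end{equation*}
\end{proof}

\section{Generalized Hamming weights and Wei duality}

We now pass from the profile to the generalized Hamming weights. We begin with a Singleton bound, which for $r=1$ is the bound of~\cite{RS}. For $r\in\Z$ put
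$$s_r=(n-k)\left\lceil\frac{\delta+r}{k}\right\rceil+\delta+r.$$

\begin{proposition}\label{prop:singleton}
For every $r\in\Z$, the least value of $|v|$ over all $v\in\Z^n$ with $v(B)\geq\delta+r$ for every $k$-subset $B$ is $s_r$. Moreover, every $(n,k,\delta)$ code satisfies $d'_r(\Cc)\leq s_r$ for all $r\geq1$.
\end{proposition}

\begin{proof}
Let $e=\lceil(\delta+r)/k\rceil$. If the $k$ smallest entries of $v$ add up to at least $\delta+r$, then each of the others is at least $e$, so $|v|\geq s_r$. Equality holds for the vector with $ke-\delta-r$ entries equal to $e-1$ and all others equal to $e$. For $r\geq1$ this vector is nonnegative, and we apply Lemma~\ref{lem:lower} to it.
\end{proof}

\begin{definition}
A code $\Cc$ is \textbf{stable} if, for every $\emptyset\neq J\subsetneq[n]$, the codewords that vanish outside $J$ form a submodule of rank smaller than $k|J|/n$.
\end{definition}

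\begin{remark}\label{rmk:stable}
The rank in question is $\min_B|B\cap J|$. Taking complements shows that the dual of a stable code is stable. A stable noncatastrophic code is connected. If all the $p_B$ are nonzero, then the rank is $\max\{0,|J|-n+k\}$ and $\Cc$ is stable. This covers all noncatastrophic MDP codes, since their generator matrices give MDS block codes at $x=0$. For a matrix with uniformly random entries of degree at most $m$, the Schwartz--Zippel lemma shows that some $p_B$ vanishes with probability at most $k\binom nk q^{-m-1}$.
\end{remark}

\begin{lemma}\label{lem:spread}
Let $\Cc$ be stable and let $v\in\Z^n$ have spread $\sigma$. Then $\sigma\leq k|v|-n\min_Bv(B)$.
\end{lemma}

\begin{proof}
Let $\mu=\min_jv_j$ and $J_h=\{j:v_j\geq\mu+h\}$ for $1\leq h\leq\sigma$. These sets are nested, nonempty, and proper. Choosing an information set $B$ greedily, in order of increasing $v_j$, minimizes all the numbers $|B\cap J_h|$ at once. By stability, $n|B\cap J_h|\leq k|J_h|-1$. Summing over $h$ and adding $nk\mu$ gives $nv(B)\leq k|v|-\sigma$.
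\end{proof}

For a stable noncatastrophic code and $r\in\Z$, define
$$D_r(\Cc)=\min\{|v|:v\in\Z^n,\ \chi_\Cc(v)\geq r\}.$$
This is the right hand side of~\eqref{eq:main}. By Lemma~\ref{lem:spread} and Proposition~\ref{prop:singleton}, we have $nr/k\leq D_r(\Cc)\leq s_r$. Adding $1$ to all entries of $v$ shows that $D_{r+k}(\Cc)=D_r(\Cc)+n$. We can now prove the formula.

\begin{theorem}\label{thm:formula}
Let $\Cc$ be a stable noncatastrophic $(n,k,\delta)$ code and let $r_0=9n^6(\delta+n)^2$. Then
$$d'_r(\Cc)=D_r(\Cc)\quad\text{for all }r\geq r_0.$$
In particular, $d'_{r+k}(\Cc)=d'_r(\Cc)+n$ for all $r\geq r_0$.
\end{theorem}

\begin{proof}
By definition, $d'_r(\Cc)$ is the least value of $|v|$ with $\kappa_\Cc(v)\geq r$. A vector that attains either $d'_r(\Cc)$ or $D_r(\Cc)$ satisfies $\min_Bv(B)\geq r$ and $|v|\leq s_r$. So it suffices to show that $\kappa_\Cc$ and $\chi_\Cc$ agree on all such vectors. By Lemma~\ref{lem:spread}, their spread satisfies
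$$\sigma\leq ks_r-nr\leq n\delta+(n-k)(k-1)\leq n(\delta+n).$$
Hence $k\sigma+\delta\leq n^2(\delta+n)$ and
$$\min_jv_j\geq\frac rk-\sigma\geq9n^5(\delta+n)^2-n(\delta+n)>9n^5\delta(\delta+n)\geq9n^3\delta(k\sigma+\delta).$$
Theorem~\ref{thm:RR} applies.
\end{proof}

The threshold has to be quadratic in $\delta$, already for $n=2$ and over every field.

\begin{example}
Let $\delta\geq3$ and $\Cc=\langle(1,1+x+x^\delta)\rangle$. This code is stable and has index $1$, so $D_r(\Cc)=2r+\delta$. Multiply the generator by the monomials $x^{i+j\delta}$ with $i,j\geq0$ and $i+j\leq\delta-3$. We obtain a subspace of dimension $r=\binom{\delta-1}{2}$. Its first entries involve $r$ exponents, and its second entries at most $\binom\delta2=r+\delta-1$. Hence $d'_r(\Cc)<D_r(\Cc)$.
\end{example}

Let $\lambda_\Cc(w)=\max\{r\in\Z:D_r(\Cc)\leq w\}$ for $w\in\Z$. For large $w$, this is the largest dimension of a subspace of $\Cc$ with support of size at most $w$.

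\begin{theorem}[Wei duality]\label{thm:wei}
Let $\Cc$ be a stable noncatastrophic $(n,k,\delta)$ code. Then
$$\lambda_\Cc(w)-\lambda_{\Cc^\perp}(-w)=w\quad\text{for all }w\in\Z,$$
and $\Z$ is the disjoint union of
$$\{D_r(\Cc):r\in\Z\}\quad\text{and}\quad\{n+1-D_r(\Cc^\perp):r\in\Z\}.$$
In particular, for any $r\geq r_0$ the weights $d'_r(\Cc),\dots,d'_{r+k-1}(\Cc)$ determine $d'_s(\Cc^\perp)$ for all $s\geq r_0$.
\end{theorem}

\begin{proof}
Raising one entry of $v$ by $1$ raises $\chi_\Cc(v)$ by $0$ or $1$. It follows that $\lambda_\Cc(w)=\max\{\chi_\Cc(v):|v|=w\}$ and that $\lambda_\Cc(w)-\lambda_\Cc(w-1)\in\{0,1\}$. The numbers $D_r(\Cc)$ are exactly the $w$ for which this difference is $1$. The first claim now follows from item 3 of Theorem~\ref{thm:RR}. It implies that
$$\big(\lambda_\Cc(w)-\lambda_\Cc(w-1)\big)+\big(\lambda_{\Cc^\perp}(1-w)-\lambda_{\Cc^\perp}(-w)\big)=1.$$
So $w$ is one of the $D_r(\Cc)$ if and only if $1-w$ is none of the $D_r(\Cc^\perp)$. The set of the latter numbers is invariant under translation by $n$, which gives the partition.

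Finally, $k$ consecutive values of $D_r(\Cc)$ determine $\lambda_\Cc$, hence $\lambda_{\Cc^\perp}$, hence all the $D_s(\Cc^\perp)$. We conclude by applying Theorem~\ref{thm:formula} to $\Cc$ and to $\Cc^\perp$.
\end{proof}

\begin{example}
(a) Let $\Cc=\langle(p_1,\dots,p_n)\rangle$ have index $1$, where the $p_j$ are nonzero and have no common factor. Put $\omega=\sum_j\wid(p_j)$. For $r\geq r_0$ we obtain
$$d'_r(\Cc)=nr+\omega\quad\text{and}\quad d'_r(\Cc^\perp)=\left\lceil\frac{nr+\omega}{n-1}\right\rceil.$$

(b) Stability is needed in Theorem~\ref{thm:wei}. For any noncatastrophic code $\mathcal D$, the code $\Cc=\F_q[x]\oplus\mathcal D$ has $d'_r(\Cc)=r$ for all $r$. Its dual has the generalized Hamming weights of $\mathcal D^\perp$, which by (a) need not be eventually equal for two choices of $\mathcal D$.
\end{example}

The formula also applies to block codes. The \textbf{tail-biting code} $\Cc_N$ is the image of $\Ch$ in $(R/(x^N-1))^n$. If $\Cc$ is noncatastrophic, it is a quasi-cyclic code of length $nN$ and dimension $kN$.

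\begin{corollary}
Let $\Cc$ be a stable noncatastrophic code of index $1$. There is a constant $r_1$, depending only on $\Cc$, such that $d_r^H(\Cc_N)=D_r(\Cc)$ for all $N$ and all $r_1\leq r\leq kN-r_1$.
\end{corollary}

\begin{proof}
Column shifts only permute the coordinates of $\Cc_N$, so we may assume that $\Ch$ is in normal form. Implied constants depend only on $\Cc$. By Lemma~\ref{lem:spread}, a vector attaining $D_r(\Cc)$ has entries $r/k+O(1)$. These lie in $[0,N]$ if $r_1$ is large. The subspace given by Lemma~\ref{lem:lower} then embeds in $\Cc_N$, so $d_r^H(\Cc_N)\leq D_r(\Cc)$.

Multiply the equations~\eqref{eq:sys} by $p_B$. By (c), the exponents in their coefficients lie in an interval of $\ell=2(n+2)\delta$ integers. Suppose that a word of $\Cc_N$ vanishes at $\ell$ cyclically consecutive times, and lift it to a vector with exponents in the complementary interval. The two sides of each equation differ by a multiple of $x^N-1$ whose exponents lie in an interval of fewer than $N$ integers. So they are equal, and the lift belongs to $\Ch$.

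Let $U\subseteq\Cc_N$ have dimension $r$ and $|\supp(U)|\leq D_r(\Cc)=nr/k+O(1)$. Its words that vanish at times $0,\dots,\ell-1$ lift to a subspace $U'\subseteq\Ch$ of dimension $r-O(1)$. By Lemma~\ref{lem:spread}, we have $|\supp_j(U')|=r/k+O(1)$ for all $j$. In particular, the support of $U$ has only $O(1)$ more elements than that of $U'$. By Proposition~\ref{prop:runs} with $\Delta=O(1)$, the support of $U'$ meets at most $r/(k\ell)+O(1)$ intervals of the partition. If $kN-r$ is large, then some interval in $[0,N)$ misses the support of $U$. So all of $U$ lifts to $\Ch$, and $|\supp(U)|\geq d'_r(\Cc)=D_r(\Cc)$.
\end{proof}

\section{Codes meeting the Singleton bound}

In this last section we study equality in Proposition~\ref{prop:singleton}, and we classify the generalized weights of MDS codes. Recall that $\Cc$ is MDS if $d'_1(\Cc)=s_1$. Equality for large $r$ has a simple description.

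\begin{corollary}
A noncatastrophic $(n,k,\delta)$ code satisfies $d'_r(\Cc)=s_r$ for all large $r$ if and only if every $k$-subset $B$ is an information set with $\delta_B=\delta$. In particular, $\Cc$ has this property if and only if $\Cc^\perp$ does.
\end{corollary}

\begin{proof}
Under this condition $\Cc$ is stable, and $D_r(\Cc)=s_r$ by Proposition~\ref{prop:singleton}. So Theorem~\ref{thm:formula} applies. Conversely, suppose that the condition fails for $B_0$. Let $e$ be large, and let $v$ have entries $e-1$ on $B_0$ and $e$ elsewhere. Then $\chi_\Cc(v)\geq r$ for $r=ke-k+1-\delta$. Theorem~\ref{thm:RR} gives $d'_r(\Cc)\leq|v|=ne-k<s_r$.
\end{proof}

For small $r$ we use generator matrices with prescribed supports. Identify the position $(j,t)$ with the integer $tn+j$. Fix intervals $I_i=[\alpha_i,\beta_i]$ for $i\in[k]$, each with at least $n$ elements, such that
$$\alpha_1\leq\dots\leq\alpha_k\leq\alpha_1+n\quad\text{and}\quad\beta_1\leq\dots\leq\beta_k\leq\beta_1+n.$$
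Let $G_i\in R^n$ be supported in $I_i$. We say that a property holds for \textbf{generic} $G_1,\dots,G_k$ if it holds whenever their coefficients avoid the zeros of some nonzero polynomial, whose degree is bounded independently of $q$. Finitely many such properties can be satisfied together over every sufficiently large field. For a finite set $X\subseteq[k]\times\Z$, put
$$N(X)=\bigcup_{(i,s)\in X}(I_i+sn)\quad\text{and}\quad\ex(X)=|N(X)|-|X|.$$

\begin{lemma}\label{lem:generic}
Fix an integer $W$. Generic $G_1,\dots,G_k$ form a basis of a saturated module $M$, all of whose maximal minors are nonzero, with the following property. For every nonzero subspace $U\subseteq M$ with $|\supp(U)|\leq W$, there is a set $X$ such that
$$|\supp(U)|\geq\dim U+\ex(X),\qquad|X|\geq\dim U,$$
and the pairs $(i,s)\in X$ involve at least $\rk\langle U\rangle_R$ different values of $i$.
\end{lemma}

\begin{proof}
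Regard the coefficients as indeterminates $z$. Each entry of the matrix with rows $G_i$ contains an indeterminate of its own, multiplied by a power of $x$. After a change of variables in $\F_q[z,x^{\pm1}]$, the entries are therefore independent indeterminates. So the maximal minors are nonzero, irreducible, and pairwise non-associate. By Gauss's lemma, any two of them are coprime in $\F_q(z)[x^{\pm1}]$. Taking extreme coefficients and a resultant, we see that they stay nonzero and coprime for generic values of $z$. Hence $M$ is saturated.

Next we reduce to a bounded range of times. After clearing denominators, the exponents in the equations~\eqref{eq:sys} lie in an interval of bounded length $\gamma$. If $\supp(U)$ misses $\gamma$ consecutive times, then the parts of a word of $U$ before and after this gap both lie in $M$. Replace $U$ by the direct sum of its parts, and translate the parts so that no gap is longer than $\gamma$. This preserves the size of the support and lowers neither the dimension nor the rank. So we may assume that the times in $\supp(U)$ lie in $[0,(\gamma+1)W]$. By Cramer's rule, the words of $U$ are then linear combinations of vectors $x^sG_i$ with $|s|$ bounded in terms of $W$ and the intervals.

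Let $A$ be the finite matrix whose rows are the coefficient vectors of these $x^sG_i$. Join the row $(i,s)$ to the column $y$ if $y\in I_i+sn$. We claim that a square submatrix with a perfect matching has nonzero determinant as a polynomial in $z$. As in~\cite{ANP}, we exhibit a term that cannot cancel. Order the rows by the numbers $s+i/k$. Both endpoints of the intervals $I_i+sn$ are nondecreasing in this order. So crossing pairs in a matching can be exchanged, and the order preserving bijection from rows to columns is a matching. Give the entry in row $(i,s)$ and column $y$ the weight $(y/n-s-i/k)^2$, which depends only on the indeterminate in that entry. The order preserving bijection is the unique bijection of least total weight. Hence its monomial occurs only once in the determinant, proving the claim. For generic $z$, the rank of every submatrix of $A$ is thus the size of a maximum matching in it.

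Let $X$ be the set of rows that occur with nonzero coefficient in some word of $U$. It has the last two properties in the statement. Let $Y=N(X)\setminus\supp(U)$. The coefficient vectors of the words of $U$ lie in the left kernel of the submatrix $A_{X,Y}$, and every row occurs in one of them. So deleting a row does not lower the rank, which means that every row is missed by some maximum matching. By K\H{o}nig's theorem, each vertex of a minimum vertex cover is covered by every maximum matching. Such a cover therefore contains no rows, so it equals $Y$. Hence $A_{X,Y}$ has rank $|Y|$, and
\begin{equation*}
\dim U\leq|X|-|Y|\leq|X|-|N(X)|+|\supp(U)|.\qedhere
\end{equation*}
\end{proof}

Write $m=\lfloor\delta/k\rfloor$ and $\delta=k(m+1)-a$, so that $1\leq a\leq k$. When $k\nmid\delta$, this is the number $a$ of~\cite{GS}.

\begin{theorem}\label{thm:MDS}
Let $0<k<n$ and $\delta\geq0$.
\begin{enumerate}
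\item For every MDS $(n,k,\delta)$ code there are integers $1\leq w_1<\dots<w_{k-a}\leq n-a$ such that
$$d_r(\Cc)=n(m+1)-a+r\ \text{ for }1\leq r\leq a,\qquad d_{a+h}(\Cc)=n(m+1)+w_h\ \text{ for }1\leq h\leq k-a.$$
\item Over every sufficiently large finite field, each such sequence $w_1,\dots,w_{k-a}$ comes from a noncatastrophic MDS $(n,k,\delta)$ code.
\item For $w_h=n-k+h$, the code in 2. can be chosen so that $d'_r(\Cc)=s_r$ for all $r\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. This restates results of Gorla and Salizzoni. The first $a$ weights are computed in~\cite[Proposition 5.4]{GS}, and $d_k(\Cc)\leq n(m+2)-a$ for $a<k$ by~\cite[Proposition 5.2]{GS}.

2. Apply Lemma~\ref{lem:generic} with $W=s_{r_0+k}$ to the intervals $[1-w,n(m+1)]$, where $w$ runs through $w_{k-a},\dots,w_1$ and then takes the value $0$ exactly $a$ times. Multiply the $k-a$ longer rows by $x$. We obtain a polynomial matrix $G$ with $a$ rows of degree $m$ and $k-a$ rows of degree $m+1$. Its matrix of leading row coefficients has no prescribed zeros. The matrix $G(0)$ has $a$ rows without prescribed zeros and, for each $h$, a row supported on $w_h\geq h$ nested positions. So both matrices generically have rank $k$. It follows that $G$ generates a noncatastrophic $(n,k,\delta)$ code $\Cc$ with $\Ch=M$.

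Let $X\neq\emptyset$. Let $X_0$ consist of the pairs $(i,s)\in X$ with least $s$, and let $\tau$ be the number of other values of $s$ in $X$. Put $h=\max\{0,|X_0|-a\}$ and $w_0=0$. At least $h$ of the longer rows occur in $X_0$, so $|N(X_0)|\geq n(m+1)+w_h$. Each further value of $s$ adds at most $k$ elements to $X$ and at least $n$ elements to $N(X)$. Therefore
\begin{equation}\label{eq:excess}
\ex(X)\geq n(m+1)-a+(w_h-h)+\tau(n-k).
\end{equation}
The numbers $w_h-h$ are nondecreasing and lie in $[0,n-k]$. All the lower bounds that we have to prove are at most $W$, so we only need to consider subspaces covered by Lemma~\ref{lem:generic}.

By~\eqref{eq:excess}, every nonzero subspace has $|\supp(U)|\geq\dim U+n(m+1)-a$. Since $s_1=n(m+1)-a+1$, the code is MDS, and its first $a$ weights are as in 1. Now let $U$ generate a module of rank at least $a+h'$, with $h'\geq1$. The corresponding set $X$ has $\tau\geq1$ or $h\geq h'$. In both cases $\ex(X)\geq n(m+1)-a+w_{h'}-h'$, so $|\supp(U)|\geq n(m+1)+w_{h'}$. Equality holds for the span of the $a+h'$ shortest rows $G_i$.

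3. Let $r\leq r_0+k$, let $\dim U\geq r$, and let $X$ be the corresponding set. If $h=0$, then $r\leq|X|\leq a+\tau k$, so $\tau\geq\lceil(r-a)/k\rceil$. If $h\geq1$, then $w_h-h=n-k$ and $r\leq(\tau+1)k$, so $\tau+1\geq\lceil(r-a)/k\rceil$. In both cases~\eqref{eq:excess} gives
$$|\supp(U)|\geq r+n(m+1)-a+(n-k)\left\lceil\frac{r-a}{k}\right\rceil=s_r.$$
Hence $d'_r(\Cc)=s_r$ for $r\leq r_0+k$. All maximal minors of $G$ are nonzero, so $\Cc$ is stable. By Theorem~\ref{thm:formula} we have $d'_{r+k}(\Cc)=d'_r(\Cc)+n$ for $r\geq r_0$. Since also $s_{r+k}=s_r+n$, equality holds for all $r$.
\end{proof}

For an MDS code with $a<k$, it is shown in~\cite[Proposition 5.6]{GS} that
\begin{equation}\label{eq:GS}
d_{a+h}(\Cc)\leq n(m+1)+\min\big\{d_h^H(\Cc[0]),\,d_h^H(\rev(\Cc)[0])\big\}.
\end{equation}
Here $\Cc[0]$ and $\rev(\Cc)[0]$ are the block codes spanned by the constant terms and by the leading coefficients of the rows of a row-reduced generator matrix. Question 5.7 of~\cite{GS} asks whether this bound is sharp. The minimum in~\eqref{eq:GS} is at most $n-k+h$. So the codes of Theorem~\ref{thm:MDS} with $w_h=n-k+h$ meet the bound, for all parameters and all $h$. On the other hand, equality does not hold for every MDS code.

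\begin{example}
Let $n=5$ and apply Lemma~\ref{lem:generic} to the intervals $[1,5]$, $[3,7]$, and $[4,8]$. The rows have degrees $0,1,1$. Their constant terms are supported on $\{1,\dots,5\}$, $\{3,4,5\}$, $\{4,5\}$, and their leading coefficients on $\{1,\dots,5\}$, $\{1,2\}$, $\{1,2,3\}$. Generically, both matrices keep rank $3$ after deleting any one column. So we obtain a noncatastrophic $(5,3,2)$ code $\Cc$, for which $\Cc[0]$ and $\rev(\Cc)[0]$ have minimum distance $2$.

The translates of the three intervals by multiples of $5$ have distinct right endpoints. Hence $\ex(X)\geq4$ for all $X\neq\emptyset$, and $\Cc$ is MDS with free distance $s_1=5$. Here $m=0$ and $a=1$, so~\eqref{eq:GS} reads $d_2(\Cc)\leq7$. However, the last two rows have a joint support of size $6$, so $d_2(\Cc)=6$.
\end{example}

The proof of Theorem~\ref{thm:MDS} is not constructive and needs large fields. This leaves the following problem.

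\begin{question}
Are there codes with $d'_r(\Cc)=s_r$ for all $r\geq1$ over fields whose size is polynomial in $n$ and $\delta$?
\end{question}

\end{document}
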